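\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{pro}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{rem}{Remark}[section]
\newtheorem{ex}{Example}[section]
\def\F{\mathcal F}\def\G{\mathcal G}\def\cH{\mathcal H}
\def\cM{\mathcal M}\def\cR{\mathcal R}\def\cB{\mathcal B}
\def\ff{\mathbb F}\def\gg{\mathbb G}\def\rr{\mathbb R}\def\nn{\mathbb N}
\def\dd{\mathbb D}\def\P{\mathbb P}\def\Q{\mathbb Q}\def\E{\mathbb E}
\newcommand{\I}[1]{\mathbf 1_{\{#1\}}}
\newcommand{\br}[1]{\langle #1\rangle}
\DeclareMathOperator{\sgn}{sgn}

\title{\large\bf PROGRESSIVE ENLARGEMENTS OF FILTRATIONS WITH\\
PSEUDO-HONEST TIMES, TIMES OF FINITE RANK\\ AND TIMES WITH BOUNDED INFORMATION}
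\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Li and Rutkowski proved that semimartingales are preserved by the progressive enlargement with a pseudo-honest time whose conditional distribution is strictly positive. We remove the positivity assumption, and show that a random time is pseudo-honest if and only if the Barlow--Jeulin--Yor decomposition for honest times holds for it. We then weaken pseudo-honesty itself in two ways. First, it is a rank one condition on the conditional distribution. We prove that any finite rank preserves semimartingales, with a drift bound of the optimal order $\sqrt n$ in rank $n$. Second, it says that once the time is known to have occurred, its value carries no further information about the future. We prove that a bound on the $\phi$-moment of the information density guarantees the preservation of semimartingales if and only if $\int^\infty dx/\phi(x)<\infty$. In particular, bounded Shannon information is not enough.

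\medskip\noindent{\bf Mathematics Subject Classification:} 60G44, 60G07, 91G40.
\end{abstract}

\section{Introduction}

Let $(\Omega,\F,\P)$ be a complete probability space carrying a filtration $\ff$ with the usual conditions and an $\rr_+$-valued random time $\tau$. Martingales are allowed to jump, and $\tau$ need not avoid $\ff$-stopping times.

\begin{defi}
The {\it progressive enlargement} $\gg$ of $\ff$ is given by $\G_t=\bigcap_{s>t}\big(\F_s\vee\sigma(\tau\wedge s)\big)$. The {\it hypothesis $(H')$} holds if every $\ff$-semimartingale is a $\gg$-semimartingale.
\end{defi}

Write $F_{u,t}=\P(\tau\le u\,|\,\F_t)$, $F_t=F_{t,t}$ and $G=1-F$. Let $H^o$ be the dual $\ff$-optional projection of $H_t=\I{\tau\le t}$, and let $\bar M$ be the martingale $G+H^o$. An $\ff$-local martingale $U$ stopped at $\tau$ is always a $\gg$-semimartingale, so the hypothesis $(H')$ concerns only what happens after $\tau$. For an honest time, Barlow \cite{B} and Jeulin and Yor \cite{JY} (see also \cite{Je}) showed that
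\begin{equation}\label{BJY}
U_t-\int_{(0,t\wedge\tau]}\frac{d\br{U,\bar M}_v}{G_{v-}}+\int_{(t\wedge\tau,t]}\frac{d\br{U,\bar M}_v}{F_{v-}}
\end{equation}
is a $\gg$-local martingale. The hypothesis $(H')$ is also known under the density hypothesis (Jacod \cite{Ja}, Jeanblanc and Le Cam \cite{JL}), under its extension to a random adapted reference measure (Li and Rutkowski \cite{LR}, Song \cite{S2}), and for thin times (Aksamit et al.\ \cite{ACJ}).

Li and Rutkowski \cite{LR1,LR} introduced {\it pseudo-honest} times, defined by the identity $F_{u,s}F_{s,t}=F_{s,s}F_{u,t}$ for $u\le s\le t$. Honest times, times with the immersion property and times built from multiplicative systems all belong to this class. Their main result, \cite[Theorem 6.2]{LR}, establishes $(H')$ for a pseudo-honest time such that all the martingales $(F_{s,t})_{t\ge s}$ are strictly positive. The drift after $\tau$ is then
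\begin{equation}\label{LRformula}
\int_{(s\wedge t,t]}\frac{d\br{U,F_{s,\cdot}}_v}{F_{s,v-}}\,\Big|_{s=\tau}.
\end{equation}
Their theorem does not cover honest times, and they leave open whether pseudo-honesty alone implies $(H')$. We answer this question and then go beyond pseudo-honest times.

\begin{itemize}
\item[(A)] Every pseudo-honest time satisfies $(H')$, with the decomposition \eqref{BJY}. Conversely, \eqref{BJY} characterizes pseudo-honest times, and so does the property that the drift after $\tau$ does not depend on the value of $\tau$ (Theorem \ref{thA}).
\item[(B)] Pseudo-honesty means that the matrices $(F_{u,t})_{u\le s\le t}$ have rank at most one. The hypothesis $(H')$ holds as soon as their rank is bounded on compact time intervals by a finite random variable. In rank $n$ the drift is of order at most $\sqrt n$, and this order is attained (Theorem \ref{thB}).
\item[(C)] A conditional bound on the $\phi$-moment of the information which $\tau$, once it has occurred, carries about the future implies $(H')$ if and only if $\int^\infty dx/\phi(x)<\infty$ (Theorems \ref{thC} and \ref{thD}). Thus $\phi(x)=x\log^{1+\varepsilon}x$ suffices and $\phi(x)=x\log x$ does not. All the classes of times recalled above satisfy the bound with $\phi(x)=e^x$.
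\end{itemize}

The failure of (C) for $\phi(x)=x$ contrasts with initial enlargements, where finite entropy or mutual information does control the drift (Yor \cite{Y}, Ankirchner et al.\ \cite{ADI}). The conditions in (B) and (C) are sufficient for $(H')$ but not necessary, and in (B) we obtain a bound on the drift rather than a formula.

Several of our tools are borrowed. The reduction to a martingale stopped at $\tau$ in Lemma \ref{lemSDE} follows the treatment of honest times by Dellacherie and Meyer \cite{DM1}. Equations of the type \eqref{SDE} were obtained for particular constructions of $\tau$ by Jeanblanc and Song \cite{JSo} and in \cite{LR}. The supermartingale in Proposition \ref{key} is a variant of the one attached to the Hellinger process \cite[Chapter IV]{JS}. The identification of the drift in Theorem \ref{thC} uses Girsanov's theorem on a product space, as in \cite{Ja} and in Song's local solution method \cite{S1}.

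Section \ref{s2} introduces the hypotheses and recalls classical facts. Section \ref{s3} contains the computations of conditional expectations. The main results are stated and proved in Section \ref{s4}, and two financial applications are given in Section \ref{s5}.

\section{Random Times and Filtrations}\label{s2}

We take c\`adl\`ag versions of $F$ and of all martingales, and we set $0/0=0$. Brackets vanish at $0$ and are computed in $\ff$ unless stated otherwise. The set of non-negative dyadic rationals is $\dd$, and $T$ is always a positive integer.

\subsection{Properties of Conditional Distributions}

\begin{defi}[\cite{LR1,LR}]
The time $\tau$ is {\it pseudo-honest} if $F_{u,s}F_{s,t}=F_sF_{u,t}$ a.s.\ for all $0\le u\le s\le t$.
\end{defi}

Since $F_{u,t}\le F_{s,t}=0$ on $\{F_s=0\}$, an equivalent condition is
\begin{equation}\label{HP}
F_{u,t}=\frac{F_{u,s}}{F_s}\,F_{s,t},\qquad u\le s\le t .
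\end{equation}

\begin{defi}
Let $\rho_T(\omega)$ be the supremum, over $s\in\dd\cap[0,T]$, of the rank of the matrix $(F_{u,t}(\omega))$ indexed by $u\in\dd\cap[0,s]$ and $t\in\dd\cap[s,T]$. The time $\tau$ has {\it finite rank} if $\rho_T<\infty$ a.s.\ for every $T$.
\end{defi}

By \eqref{HP} and right-continuity, $\tau$ is pseudo-honest exactly when $\rho_T\le1$ a.s.\ for all $T$.

Let $\mu_t$, $t\le\infty$, be a regular conditional law of $\tau$ given $\F_t$. The {\it cells of order $N$} are the set $\{0\}$ and the intervals $((l-1)2^{-N},l2^{-N}]$, $l\ge1$. Let $\gamma_N$ be the cell of order $N$ containing $\tau$. Then $\mu_t(\gamma_N)>0$ a.s. For $t\le T$ we define the {\it information density}
\[
\imath_{t,T}=\lim_{N\to\infty}\log\frac{\mu_T(\gamma_N)}{\mu_t(\gamma_N)}\in(-\infty,+\infty].
\]
By the differentiation theorem for measures, the limit exists a.s. It equals $\log\frac{d\mu_T}{d\mu_t}(\tau)$, with the value $+\infty$ when $\tau$ falls in the part of $\mu_T$ singular to $\mu_t$. A {\it gauge} is a non-decreasing function $\phi:\rr\to[1,\infty)$ which is constant on $(-\infty,0]$. We put $\phi(+\infty)=+\infty$.

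\begin{defi}
The time $\tau$ satisfies the {\it bounded information hypothesis} $(B\!I_\phi)$ if for every $T$ there is a random variable $Z>0$ such that
\begin{equation}\label{BI}
\E\big(Z\,\phi(\imath_{t,T})\I{\tau\le t}\,\big|\,\F_t\big)\le1\quad\text{for all }t\in\dd\cap[0,T].
\end{equation}
\end{defi}

It is enough that the supremum over $t$ of the left-hand side be a.s.\ finite, for we may then divide $Z$ by one plus this supremum.

\begin{ex}\label{exdom}
Suppose that for every $T$ there are a finite random variable $Y\ge0$ and $\F_t$-measurable random measures $\nu_t$ on $[0,t]$, $t\in\dd\cap[0,T]$, such that $\sup_t\nu_t([0,t])<\infty$ and
\[
\limsup_N\mu_T(\gamma_N)/\nu_t(\gamma_N)\le Y\quad\text{on }\{\tau\le t\}.
\]
For large $N$ we have $\E\big(\I{\tau\le t}\nu_t(\gamma_N)/\mu_t(\gamma_N)\,|\,\F_t\big)\le\nu_t([0,t])$. Fatou's lemma then gives $(B\!I_\phi)$ with $\phi(x)=e^{x^+}$, starting from $Z=1/(1+Y)$.

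For a pseudo-honest time, take $\nu_t=\mu_t/F_t$ on $[0,t]$ and $Y=1$. If $\mu_T\ll dD$ on $[0,T]$ for an adapted increasing process $D$, take $\nu_t=dD$ and $Y=\frac{d\mu_T}{dD}(\tau)\I{\tau\le T}$. The second case contains the density hypothesis, its extensions in \cite{LR,S2}, and thin times.
\end{ex}

\begin{ex}
Let $\tau$ be uniform on $(0,1)$, with $\F_t$ trivial for $t<2$ and generated by $\tau$ for $t\ge2$. Then $\rho_T\le2$ but $\imath_{1,2}=\infty$. So finite rank does not imply $(B\!I_\phi)$ for any $\phi$.
\end{ex}

\subsection{Enlargements of Filtrations}

The following facts can be found in Jeulin \cite[Chapters II and IV]{Je}. To establish $(H')$, it suffices to consider bounded martingales. The $\ff$-predictable projections of the processes $v\mapsto\I{\tau<v}$ and $v\mapsto\I{\tau\le u}$ are $F_{v-}$ and $F_{u,v-}$, and $F_{v-}>0$ for $v>\tau$. The martingale $\bar M$ is in BMO. Hence $\br{Y,\bar M}$ has integrable variation for every martingale $Y\in H^1$, and if $Y_0=0$ then
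\begin{equation}\label{dual}
\E(Y_\tau)=\E\br{Y,\bar M}_\infty .
\end{equation}
Finally, for every $\ff$-local martingale $U$ and every $\tau$,
\begin{equation}\label{before}
U_{t\wedge\tau}-\int_{(0,t\wedge\tau]}\frac{d\br{U,\bar M}_v}{G_{v-}}\quad\text{is a $\gg$-local martingale.}
\end{equation}

If $U$ is a $\gg$-semimartingale, then $U-U^\tau$ is special, since its running supremum is locally integrable. We denote its $\gg$-predictable part of finite variation by $A^U$ and call it the {\it drift after $\tau$}.

Given $T$ and $k\in\nn$, put $m=T2^k$, $t_i=i2^{-k}$ and $\Delta_i=U_{t_{i+1}}-U_{t_i}$. A {\it strategy of order $k$} is a family $\xi=(\xi_i)_{0\le i<m}$ such that $\xi_i$ is $\F_{t_i}\vee\sigma(\tau)$-measurable and $|\xi_i|\le\I{\tau\le t_i}$. We write $\xi\bullet U=\sum_i\xi_i\Delta_i$.

\begin{lem}\label{crit}
Let $U$ be a square-integrable $\ff$-martingale. Suppose that for every $T$ the variables $\xi\bullet U$, where $\xi$ ranges over the strategies of all orders, are bounded in probability. Then $U$ is a $\gg$-semimartingale, and $\E\int_0^T|dA^U|\le\sup_\xi\E(\xi\bullet U)$.
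\end{lem}

\begin{proof}
Let $Y=U-U^\tau$ and $h=\sum_lh_l\mathbf 1_{(s_l,s_{l+1}]}$, where $s_0<s_1<\dots$ are finitely many points of $[0,T]$, and $h_l$ is $\G_{s_l}$-measurable with $|h_l|\le1$. Since $\G_s\subset\F_t\vee\sigma(\tau)$ for $s<t$, the variables $\xi_i=\I{\tau\le t_i}h(t_i)$ form a strategy. As $k\to\infty$, right-continuity and dominated convergence give $\xi\bullet U\to\int_0^Th\,dY$ in $L^1$.

These elementary integrals are therefore bounded in probability, and $Y$ is a $\gg$-semimartingale by the Bichteler--Dellacherie theorem \cite[VIII.80]{DM}. By \eqref{before}, so is $U$. The supremum of $\E\int_0^Th\,dY$ is the mean variation of $Y$ on $[0,T]$. When it is finite it equals $\E\int_0^T|dA^U|$, because $Y$ is of class (D) there \cite[Appendix II]{DM}.
\end{proof}

\section{Conditional Expectations after a Random Time}\label{s3}

\subsection{Pseudo-Honest Times}

\begin{lem}\label{lemSDE}
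The time $\tau$ is pseudo-honest if and only if, for every $u\ge0$,
\begin{equation}\label{SDE}
F_{u,t}=F_u-\int_{(u,t]}\frac{F_{u,v-}}{F_{v-}}\,d\bar M_v,\qquad t\ge u .
\end{equation}
\end{lem}

\begin{proof}
Let $\tau$ be pseudo-honest. Fix $u<t$ and consider the nested grids $r_i=u+i2^{-k}(t-u)$, $0\le i\le2^k$. For a grid point $r$ put $C_r=F_{u,r}/F_r\in[0,1]$. If $r\le r'$, then \eqref{HP} gives $F_{u,r'}=C_rF_{r,r'}\le C_rF_{r'}$. So $C$ is a.s.\ non-increasing on the union of the grids. The step processes $C^k=\sum_iC_{r_i}\mathbf 1_{(r_i,r_{i+1}]}$ thus converge pointwise to a predictable process $C_-$, which vanishes outside $(u,t]$ and satisfies $F_{u,v-}=C_{v-}F_{v-}$ on $(u,t]$.

Let $U$ be a square-integrable martingale. The integrals $Y^k=\int C^k\,dU$ converge to $Y=\int C_-\,dU$ in $H^2$. Let $\tau_k$ be the first point of the $k$th grid which is $\ge\tau\wedge t$. By \eqref{HP},
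\begin{align*}
\E\big(U_t(F_{u,t}-F_u)\big)&=\E\big(\I{\tau\le u}(U_t-U_u)\big)
=\sum_i\E\big(F_{u,r_{i+1}}(U_{r_{i+1}}-U_{r_i})\big)\\
&=\sum_i\E\big(\I{\tau\le r_i}C_{r_i}(U_{r_{i+1}}-U_{r_i})\big)
=\E(Y^k_t-Y^k_{\tau_k}).
\end{align*}
Now $\tau_k$ decreases to $(\tau\wedge t)\vee u$, and $Y$ is null on $[0,u]$ and constant after $t$. By \eqref{dual}, the last expression tends to
\[
-\E(Y_\tau)=-\E\br{Y,\bar M}_\infty=-\E\Big(U_t\int_{(u,t]}C_{v-}\,d\bar M_v\Big).
\]
Since $U_t\in L^2(\F_t)$ is arbitrary, $dF_{u,v}=-C_{v-}\,d\bar M_v$ on $(u,t]$. A non-negative martingale is zero from the first time at which it or its left limit vanishes. We may therefore multiply this equation by $\I{F_{u,v-}>0}$ without changing its left-hand side, and we obtain \eqref{SDE}.

Conversely, assume \eqref{SDE} and fix $u\le s$. The process $X_t=F_sF_{u,t}-F_{u,s}F_{s,t}$, $t\ge s$, satisfies
\[
X_s=0,\qquad dX=-(X_-/F_-)\,d\bar M,\qquad |X_t|\le F_{s,t}.
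\]
Let $\zeta_n=\inf\{t\ge s:F_{s,t}<1/n\}$. On $(s,\zeta_n]$ we have $F_-\ge1/n$, so $X=0$ there by uniqueness for linear equations. From time $\sup_n\zeta_n$ on, $F_{s,\cdot}$ vanishes, and so does $X$.
\end{proof}

\subsection{Arbitrary Random Times}

For the rest of this section we fix $T$, $k$ and $N\ge k$, and we write
\[
\gamma=\gamma_N,\qquad \cH_j=\F_{t_j}\vee\sigma(\gamma),\qquad X_j(c)=\mu_{t_j}(c),
\]
where $c$ is a cell of order $N$. Put $q_j(c)=X_{j+1}(c)/X_j(c)$ if $X_j(c)>0$, and $q_j(c)=1$ otherwise. Then $\E(q_j(c)\,|\,\F_{t_j})=1$. For an integrable or non-negative $\F_{t_{j+1}}$-measurable variable $Y$, the Bayes formula reads
\begin{equation}\label{bayes}
\E(Y\,|\,\cH_j)=\E\big(Yq_j(c)\,|\,\F_{t_j}\big)\quad\text{on }\{\gamma=c\}.
\end{equation}
We set $q_j=q_j(\gamma)>0$ and define the {\it truncated information}
\[
\Lambda_i=\sum_{j=i}^{m-1}\min(\log q_j,2),\qquad 0\le i\le m .
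\]

Let $U$ be a square-integrable $\ff$-martingale and $\|U\|^2=\E(U_T-U_0)^2$. Put $v_j=\E(\Delta_j^2\,|\,\F_{t_j})$ and $\kappa_j=v_j+\Delta_{j-1}^2$ for $0\le j\le m$, with $v_m=\Delta_{-1}=0$. Then $\kappa_j$ is $\F_{t_j}$-measurable and $\E\sum_j\kappa_j=2\|U\|^2$.

\begin{pro}\label{key}
Let $\psi$ be a gauge such that $\psi(x)\le1+(x^+)^2$ and $\Gamma:=2+8\int_0^\infty dx/\psi(x)<\infty$. Let $\xi$ be a strategy of order $k$ such that each $\xi_i$ is $\cH_i$-measurable. Then $\xi\bullet U=\cM+\cR$, where
\[
\E\cM=0,\qquad \E\cM^2\le\|U\|^2,\qquad \cR^2\le\Gamma\,(S+S').
\]
Here $S=\sum_{j=0}^m\I{\tau\le t_j}\psi(\Lambda_j)\kappa_j$, and $S'$ is a non-negative variable with $\E S'\le18\|U\|^2$.
\end{pro}

\begin{proof}
Define variables with values in $[0,1]$ by
\[
\alpha_j=\E\big(((1-q_j(c))^+)^2\,|\,\F_{t_j}\big)\ \text{ on }\{\gamma=c\},\qquad
\beta_j=((1-1/q_j)^+)^2,
\]
and put $R_i=\sum_{j=i}^{m-1}(\alpha_j+\beta_j)$.

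\smallskip\noindent{\it Step 1: $R_i$ is controlled by $\Lambda_i$.} For $q\ge0$, reading the left-hand side as $0$ when $q=0$, we claim that
\begin{equation}\label{elem}
q\exp\Big(\tfrac18((1-1/q)^+)^2-\tfrac12\min(\log q,2)\Big)\le\tfrac12(1+q)-\tfrac18((1-q)^+)^2 .
\end{equation}
For $q\le1$ this follows from $\sqrt q=\frac12(1+q)-\frac12(1-\sqrt q)^2$ and $(1-q)^2\le4(1-\sqrt q)^2$. For $q\ge1$, with $y=q^{-1/2}$, it reads
\[
\max(y,e^{-1})\,e^{(1-y^2)^2/8}\le\tfrac12(1+y^2).
\]
This holds because $e^{-7/8}<\frac12$ and $\log\frac{1+y^2}{2y}\ge\frac{(1-y)^2}{1+y^2}\ge\frac{(1-y^2)^2}8$.

By \eqref{bayes} and \eqref{elem},
\[
\E\big(\exp(\beta_j/8-\min(\log q_j,2)/2)\,\big|\,\cH_j\big)\le1-\alpha_j/8\le e^{-\alpha_j/8}.
\]
Iterating gives $\E(e^{R_i/8-\Lambda_i/2}\,|\,\cH_i)\le1$. Hence $W_i=(R_i/4-\Lambda_i)^+$ satisfies $\P(W_i>y\,|\,\cH_i)\le e^{-y/2}$ for $y\ge0$. Since $R_i/8\le\max(\Lambda_i,W_i)$, we get
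\begin{equation}\label{step1}
\psi(R_i/8)\le\psi(\Lambda_i)+1+W_i^2,\qquad \E(1+W_i^2\,|\,\cH_i)\le9 .
\end{equation}

\smallskip\noindent{\it Step 2: the decomposition.} Write $\Delta_i=\Delta_i\sqrt{\beta_i}+\Delta_i\min(1,1/q_i)$. By \eqref{bayes} and the martingale property of $U$, on $\{\gamma=c\}$,
\[
b_i:=\E\big(\Delta_i\min(1,1/q_i)\,|\,\cH_i\big)=\E\big(\Delta_i\min(q_i(c),1)\,|\,\F_{t_i}\big)
=-\E\big(\Delta_i(1-q_i(c))^+\,|\,\F_{t_i}\big).
\]
Thus $|b_i|\le\sqrt{v_i\alpha_i}$. Let
\[
\cM=\sum_i\xi_i\big(\Delta_i\min(1,1/q_i)-b_i\big),\qquad
\cR=\sum_i\xi_i\big(\Delta_i\sqrt{\beta_i}+b_i\big).
\]
The terms of $\cM$ are $(\cH_i)$-martingale differences, so $\E\cM=0$ and $\E\cM^2\le\sum_i\E\Delta_i^2=\|U\|^2$.

\smallskip\noindent{\it Step 3: the bound on $\cR$.} We use the non-adapted weights $\theta_i=\psi((R_i-2)/8)$. As $0\le R_i-R_{i+1}\le2$,
\[
\theta_i\le\psi(R_{i+1}/8)\le\psi(R_i/8),\qquad
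\sum_i\frac{\alpha_i+\beta_i}{\theta_i}\le\int_0^\infty\frac{dr}{\psi((r-2)/8)}=\Gamma .
\]
Also $|\cR|\le\sum_i\I{\tau\le t_i}\sqrt{\alpha_i+\beta_i}\,\sqrt{v_i+\Delta_i^2}$. The Cauchy--Schwarz inequality gives
\[
\cR^2\le\Gamma\sum_i\I{\tau\le t_i}\theta_i(v_i+\Delta_i^2)\le\Gamma\sum_{j=0}^m\I{\tau\le t_j}\psi(R_j/8)\kappa_j .
\]
We conclude by \eqref{step1}, with $S'=\sum_j(1+W_j^2)\kappa_j$.
\end{proof}

\subsection{Times of Finite Rank}

\begin{lem}\label{lemrank}
For every $n\ge1$ and $0\le i\le m$,
\[
\E\big(\I{\tau\le t_i,\ \rho_T\le n}(\Lambda_i^+)^2\,\big|\,\F_{t_i}\big)\le16n^2 .
\]
\end{lem}

\begin{proof}
For $j\ge i$, regard $X_j$ as a vector indexed by the cells of order $N$ contained in $[0,t_i]$. It is a fixed linear image of the column $(F_{u,t_j})_{u\le t_i}$. Hence the spaces $V_j=\operatorname{span}(X_i,\dots,X_j)$ have dimension at most $\rho_T$. Put
\[
\nu_j(c)=\sup\{|y(c)|:\ y\in V_j,\ \|y\|_1\le1\}.
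\]
This is $\F_{t_j}$-measurable, as one sees by using rational linear combinations. It is non-decreasing in $j$, and $X_j\le\nu_j$. By Auerbach's lemma, $(V_j,\|\cdot\|_1)$ has a basis of unit vectors $y^a$ whose coordinate functionals have norm one. So $\nu_j(c)\le\sum_a|y^a(c)|$, and
\begin{equation}\label{auer}
\|\nu_j\|_1\le\dim V_j .
\end{equation}

For a cell with $X_i(c)>0$, define
\[
g_j(c)=\frac{X_j(c)}{\nu_j(c)}\le1,\qquad
w_j(c)=\log\frac{\nu_{j+1}(c)}{\max(\nu_j(c),X_{j+1}(c))}\ge0 ,
\]
and set $w_j(c)=0$ for the other cells. Note that $g_i(c)=\|X_i\|_1=F_{t_i}$, and that $w_j=0$ when $V_{j+1}=V_j$.

On $\{\tau\le t_i\}$, evaluating everything at $c=\gamma$ and using $g_j\le1$, we have
\[
\min(\log q_j,2)-\log\frac{g_{j+1}}{g_j}
\le\min\Big(\log\frac{\nu_{j+1}}{\nu_j},\ 2+\log\frac{\nu_{j+1}}{X_{j+1}}\Big)
\le w_j+2\,\I{V_{j+1}\ne V_j}.
\]
On $\{\rho_T\le n\}$ the space $V_j$ changes at most $n$ times. Summing over $j$, we obtain on $\{\tau\le t_i,\ \rho_T\le n\}$
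\begin{equation}\label{three}
\Lambda_i\le\log\frac1{F_{t_i}}+2n+\Big(n\sum_{j=i}^{m-1}w_j(\gamma)^2\I{\dim V_{j+1}\le n}\Big)^{1/2}.
\end{equation}

Since $w^2\le e^w-1$ for $w\ge0$, the definition of $w_j$ gives $X_{j+1}(c)w_j(c)^2\le\nu_{j+1}(c)-\nu_j(c)$. Therefore
\[
\E\big(\I{\tau\le t_i}w_j(\gamma)^2\,|\,\F_{t_{j+1}}\big)\le\|\nu_{j+1}\|_1-\|\nu_j\|_1 .
\]
The event $\{\dim V_{j+1}\le n\}$ is in $\F_{t_{j+1}}$. By \eqref{auer}, the sum of the right-hand sides over those $j$ for which it occurs is at most $n$. Also $x\log^2x\le1$ on $[0,1]$. So the three terms in \eqref{three}, multiplied by $\I{\tau\le t_i}$, have conditional $L^2$-norms given $\F_{t_i}$ at most $1$, $2n$ and $n$. Minkowski's inequality completes the proof.
\end{proof}

\section{Hypothesis $(H')$ and Semimartingale Decompositions}\label{s4}

\subsection{Hypothesis $(H')$ for Pseudo-Honest Times}

\begin{theorem}\label{thA}
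For an arbitrary random time $\tau$, the following are equivalent:
\begin{itemize}
\item[(i)] $\tau$ is pseudo-honest;
\item[(ii)] for every $\ff$-local martingale $U$, the process \eqref{BJY} is a $\gg$-local martingale;
\item[(iii)] the hypothesis $(H')$ holds, and for every bounded $\ff$-martingale $U$ there are $\ff$-predictable processes $a$ and $D$, with $D$ increasing, such that $A^U_t=\int_{(t\wedge\tau,t]}a_v\,dD_v$.
\end{itemize}
\end{theorem}

\begin{proof}
For an $\ff$-martingale $U\in H^1$ put
\[
V_t=U_t-U_{t\wedge\tau}+\int_{(t\wedge\tau,t]}\frac{d\br{U,\bar M}_v}{F_{v-}} .
\]
By predictable projection, the expected total variation of the integral is at most $\E\int|d\br{U,\bar M}|<\infty$. So $\sup_t|V_t|$ is integrable. Let $u\le s<t$ and let $\eta$ be bounded and $\F_s$-measurable. Integration by parts and predictable projection give
\begin{equation}\label{star}
\E\big(\eta\I{\tau\le u}(V_t-V_s)\big)
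=\E\Big(\eta\int_{(s,t]}\Big(d\br{U,F_{u,\cdot}}_v+\frac{F_{u,v-}}{F_{v-}}\,d\br{U,\bar M}_v\Big)\Big).
\end{equation}

\noindent (i)$\Rightarrow$(ii). By Lemma \ref{lemSDE}, the right-hand side of \eqref{star} vanishes. By a monotone class argument, $\E(\eta\I{\tau\le s}(V_t-V_s))=0$ for every bounded $\F_s\vee\sigma(\tau)$-measurable $\eta$.

Now let $\eta$ be bounded and $\G_s$-measurable, and let $s<s'<t$. For any partition $(r_i)$ of $[s',t]$ we obtain
\[
\E\Big(\eta\sum_i\I{\tau\le r_i}(V_{r_{i+1}}-V_{r_i})\Big)=0 .
\]
The sum equals $V_t-V_r$, where $r$ is the first point of the partition which is $\ge\tau\wedge t$. Since $V$ is right-continuous and null on $[0,\tau]$, it tends to $V_t-V_{s'}$ as the mesh goes to zero. Letting $s'\downarrow s$, we see that $V$ is a $\gg$-martingale. Every local martingale null at $0$ is locally in $H^1$, so (ii) follows from \eqref{before}.

\smallskip\noindent (ii)$\Rightarrow$(iii). Take for $D$ the variation process of $\br{U,\bar M}$.

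\smallskip\noindent (iii)$\Rightarrow$(i). Let $U$ be bounded. Let $h$ be a bounded $\ff$-predictable process vanishing outside $\{|a|\le n,\ D\le n\}$ for some $n$, and put $Y=\int h\,dU$. This integral is the same in $\ff$ and in $\gg$. Hence $Y-Y^\tau-\int h\,dA^U$ is a $\gg$-local martingale with integrable supremum, and by \eqref{dual}
\[
\E\int_0^\infty h_va_vF_{v-}\,dD_v=\E(Y_\infty-Y_\tau)=-\E\int_0^\infty h_v\,d\br{U,\bar M}_v .
\]
It follows that $aF_-\,dD=-d\br{U,\bar M}$. Thus $V=U-U^\tau-A^U$, which is a $\gg$-martingale. Taking $s=u$ and $\eta=1$ in \eqref{star}, we get
\[
\E\Big(U_t\Big(F_{u,t}-F_u+\int_{(u,t]}\frac{F_{u,v-}}{F_{v-}}\,d\bar M_v\Big)\Big)=0
\]
for every bounded $U$. This is \eqref{SDE}, and Lemma \ref{lemSDE} gives (i).
\end{proof}

\begin{rem}
Under the positivity assumption of \cite{LR}, equation \eqref{SDE} turns \eqref{LRformula} into the drift after $\tau$ in \eqref{BJY}. So Theorem \ref{thA} contains both \cite[Theorem 6.2]{LR} and the theorem for honest times. It also shows that the drifts found in \cite[Section 6.2]{LR} for the completely separable case and for the two multiplicative constructions are all given by the single formula \eqref{BJY}.
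\end{rem}

\subsection{Hypothesis $(H')$ for Times of Finite Rank}

To apply Proposition \ref{key} to an arbitrary strategy $\xi$ of order $k$, we put $\xi_i^N=\E(\xi_i\,|\,\F_{t_i}\vee\sigma(\gamma_N))$ for $N\ge k$. Then $\xi^N$ is a strategy. By martingale convergence, $\xi^N\bullet U\to\xi\bullet U$ a.s.\ and in $L^1$ as $N\to\infty$.

\begin{theorem}\label{thB}
If $\tau$ has finite rank, then the hypothesis $(H')$ holds. If moreover $\rho_T\le n$ a.s.\ for some $T$ and $n\ge1$, then every square-integrable $\ff$-martingale $U$ satisfies
\begin{equation}\label{sqrtn}
\E\int_0^T|dA^U|\le28\sqrt n\,\|U_T-U_0\|_{L^2}.
\end{equation}
In general the factor $28\sqrt n$ cannot be replaced by a number smaller than $\sqrt{n-1}$.
\end{theorem}

\begin{proof}
Apply Proposition \ref{key} to $\xi^N$ with $\psi(x)=1+(x^+/n)^2$, so that $\Gamma=2+4\pi n\le15n$. Since $\kappa_j$ is $\F_{t_j}$-measurable, Lemma \ref{lemrank} gives $\E(\I{\rho_T\le n}S)\le34\|U\|^2$. Hence $\E(\I{\rho_T\le n}\cR^2)\le780n\|U\|^2$. Letting $N\to\infty$, we obtain for all $n$ and $y>0$
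\[
\P(|\xi\bullet U|>2y)\le\P(\rho_T>n)+781n\|U\|^2/y^2 .
\]
This bound does not depend on $\xi$ or on its order, so Lemma \ref{crit} yields $(H')$. If $\rho_T\le n$ a.s., then $\E(\xi^N\bullet U)=\E\cR\le28\sqrt n\,\|U\|$, and \eqref{sqrtn} follows from the same lemma.

For the last assertion, let $\epsilon_2,\dots,\epsilon_n$ be independent symmetric signs. Let $\ff$ be generated by $U_t=\sum_{l\le t}\epsilon_l$, and let $\tau\in(0,1)$ be an injective function of the signs. The filtration takes only $n$ values, so $\rho_T\le n$. The process $U$ is $\gg$-predictable, so $A^U=U$. For $T=n$ its variation is $n-1$, while $\|U_T\|_{L^2}=\sqrt{n-1}$.
\end{proof}

\subsection{Hypothesis $(H')$ for Times with Bounded Information}

For $r\in\dd$ with $\P(\tau\le r)>0$, equip $\Omega\times[0,r]$ with the right-continuous version of the filtration $(\F_t\otimes\cB([0,r]))_{t\ge r}$. On this space consider the probability measures
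\[
\P^r(d\omega,ds)=\frac{\P(d\omega)\,\mu_\infty(\omega,ds)}{\P(\tau\le r)},\qquad
\Q^r(d\omega,ds)=\frac{\P(d\omega)\,\mu_r(\omega,ds)}{\P(\tau\le r)} .
\]

\begin{theorem}\label{thC}
Let $\tau$ satisfy $(B\!I_\phi)$ for a gauge with $\int_0^\infty dx/\phi(x)<\infty$. Then the hypothesis $(H')$ holds. Moreover, $\P^r$ is locally absolutely continuous with respect to $\Q^r$, with density process $p^r$, say. For every locally bounded $\ff$-local martingale $U$, on $\{\tau<t\}$,
\begin{equation}\label{formula}
A^U_t=\lim_{r\downarrow\tau,\ r\in\dd}\ \int_{(r,t]}\frac{d\br{U,p^r}_v}{p^r_{v-}}\,\Big|_{s=\tau},
\end{equation}
where the bracket is computed under $\Q^r$ and the convergence is in total variation.
\end{theorem}

\begin{proof}
Let $U$ be bounded and let $\xi$ be a strategy of order $k$. Apply Proposition \ref{key} to $\xi^N$ with $\psi(x)=\min(\phi(x-1),1+(x^+)^2)$, for which $\Gamma<\infty$. We have
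\[
\Lambda_j\le\log\frac{\mu_T(\gamma_N)}{\mu_{t_j}(\gamma_N)}\longrightarrow\imath_{t_j,T}\qquad(N\to\infty).
\]
Hence
\[
\limsup_NS\le S_\infty:=\sum_j\I{\tau\le t_j}\phi(\imath_{t_j,T})\kappa_j ,
\]
and $\E(ZS_\infty)\le2\|U\|^2$ by \eqref{BI}. Letting $N\to\infty$ and using Markov's inequality, we obtain for $y>0$
\[
\P\big(|\xi\bullet U|>(1+\sqrt{2\Gamma})y\big)\le\frac{19\|U\|^2}{y^2}+\P(S_\infty\ge y^2)
\le\frac{19\|U\|^2}{y^2}+\P(Z<1/y)+\frac{2\|U\|^2}y .
\]
The right-hand side does not depend on $\xi$ or $k$, and it tends to $0$ as $y\to\infty$. Lemma \ref{crit} gives $(H')$.

By \eqref{BI}, $\imath_{r,T}<\infty$ a.s.\ on $\{\tau\le r\}$ for every $T\ge r$. So $\mu_T\ll\mu_r$ on $[0,r]$ a.s., which is the local absolute continuity.

To prove \eqref{formula}, we may assume by stopping that $U$ is bounded. Since $\mu_r$ is $\F_r$-measurable, $(U_t)_{t\ge r}$ is a $\Q^r$-martingale. By Girsanov's theorem \cite[Theorem III.3.11]{JS}, the process
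\[
U_t-U_r-\int_{(r,t]}\frac{d\br{U,p^r}_v}{p^r_{v-}}
\]
is a $\P^r$-local martingale. The map $\omega\mapsto(\omega,\tau(\omega))$ sends $\P(\,\cdot\,|\,\tau\le r)$ to $\P^r$. It pulls the product filtration back to the trace of $(\G_t)_{t\ge r}$ on $\{\tau\le r\}$. By uniqueness of the canonical decomposition, the integral in \eqref{formula} equals $A^U_t-A^U_r$ on $\{\tau\le r\}$. Finally, $A^U$ is right-continuous, of finite variation and null on $[0,\tau]$. Its variation on $[0,r]$ therefore tends to $0$ as $r\downarrow\tau$.
\end{proof}

For a pseudo-honest time, $p^r_t=F_{r,t}/F_r$, so \eqref{formula} extends \eqref{LRformula}. The next theorem shows that the integral test is exact, even for a Brownian filtration and a constant $Z$.

\begin{theorem}\label{thD}
Let $\phi$ be a gauge with $\int_0^\infty dx/\phi(x)=\infty$. There exist a Brownian motion $B$, with augmented natural filtration $\ff$, and a random time $\tau$ such that
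\begin{equation}\label{cbound}
\E\big(\phi(\imath_{t,T})\I{\tau\le t}\,\big|\,\F_t\big)\le\phi(0)+4\quad\text{for all }t\le T,
\end{equation}
but $B$ is not a $\gg$-semimartingale.
\end{theorem}

\begin{proof}
The binary digits of $\tau$ will be noisy copies of the signs of Brownian increments that occur just after $\tau$.

\smallskip\noindent{\it Step 1: parameters.} Put $\phi_0=\phi(0)$ and, for $k\ge1$,
\[
\phi_k=\phi(2^{k+2}),\qquad a_k=2^k/\phi_k,\qquad \Sigma_k=1+a_1+\dots+a_k,\qquad \delta_k=\frac{a_k}{\phi_k\Sigma_k^2}.
\]
The assumption on $\phi$ gives $\sum_ka_k=\infty$. Hence $\sum_ka_k/\Sigma_k=\infty$, whereas $\sum_ka_k/\Sigma_k^2\le1$. That is,
\begin{equation}\label{param}
\sum_k\delta_k\le\sum_k\phi_k\delta_k\le1,\qquad \sum_k\sqrt{2^k\delta_k}=\infty .
\end{equation}
Let $D_k=\sum_{j\ge k}\delta_j$. Choose positive integers $m_k$ with $2^{-m_k}\le\delta_k$ and $m_{k+1}\ge m_k+2^k$. The {\it $k$th block} is the set $\{m_k+1,\dots,m_k+2^k\}$, and $L$ is the union of the blocks.

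For $s\in(0,1]$, let $s_k$ be the right endpoint of the cell of order $m_k$ containing $s$, and put
\begin{equation}\label{Ik}
I_k(s)=(s_k+2D_{k+1},\ s_k+2D_{k+1}+\delta_k]\ \subset\ (s+2D_{k+1},\ s+2D_k].
\end{equation}
Divide $I_k(s)$ into $2^k$ intervals $J_l(s)$ of equal length, indexed by the $k$th block. For fixed $s$, the intervals $J_l(s)$, $l\in L$, are disjoint subsets of $(0,3]$. Each $J_l(s)$ depends only on the cell of order $l-1$ containing $s$. Let $\epsilon_l(s)$ be $-1$ or $+1$ according as $s$ lies in the left or the right half of that cell.

\smallskip\noindent{\it Step 2: the random time.} Write $B(J)$ for the increment of $B$ over an interval $J$. Given $B$, we choose nested cells by successive halvings of $(0,1]$, using independent randomness. At step $l\in L$, the half with sign $\epsilon$ is chosen with probability $\frac12\big(1+\frac12\epsilon\sgn B(J_l)\big)$. At the other steps both halves have probability $\frac12$. The chosen cells a.s.\ have exactly one common point, which we call $\tau$.

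Increments over disjoint intervals are conditionally independent given $\F_t$. So for a cell $c\subset(0,1]$ of order $N$ and $t\le\infty$,
\begin{equation}\label{riesz}
\mu_t(c)=2^{-N}\prod_{l\in L,\ l\le N}\Big(1+\tfrac12\epsilon_l(c)\,\E\big(\sgn B(J_l(c))\,|\,\F_t\big)\Big).
\end{equation}
Each factor lies in $[\frac12,\frac32]$. It equals $1$ if $J_l(c)\subset(t,\infty)$, and it has reached its final value if $J_l(c)\subset(0,t]$. In particular, $\tau$ is uniform on $(0,1]$.

\smallskip\noindent{\it Step 3: proof of \eqref{cbound}.} On $\{t-\tau\ge2D_{k+1}\}$, by \eqref{Ik}, only the factors from the first $k$ blocks can change after time $t$. There are fewer than $2^{k+1}$ of them, so $\imath_{t,T}\le2^{k+1}\log3\le2^{k+2}$. For $k=0$ we get $\imath_{t,T}=0$. Hence, a.s.\ on $\{\tau\le t\}$,
\[
\phi(\imath_{t,T})\le\phi_0+\sum_{k\ge1}(\phi_k-\phi_{k-1})\I{t-2D_k<\tau\le t}.
\]
The cells $c\subset(0,1]$ of order $m_k$ which meet $(t-2D_k,t]$ have total length at most $4D_k$. For such a cell, the product \eqref{riesz} involves only the blocks $j<k$, and $I_j(c)\subset(t,\infty)$ for these blocks by \eqref{Ik}. So $\mu_t(c)=2^{-m_k}$, and $\P(t-2D_k<\tau\le t\,|\,\F_t)\le4D_k$. Since $\sum_k(\phi_k-\phi_{k-1})D_k\le\sum_j\phi_j\delta_j\le1$, we obtain \eqref{cbound}.

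\smallskip\noindent{\it Step 4: $B$ is not a $\gg$-semimartingale.} Let $N=m_K+2^K$ and
\[
h^K=\sum_{l\in L,\ l\le N}\epsilon_l(\tau)\mathbf 1_{J_l(\tau)}.
\]
This is an elementary $\gg$-predictable process bounded by $1$, because $J_l(c)$ lies to the right of the cell $c$ of order $l$. By \eqref{riesz} with $t=\infty$, the variables $\epsilon_lB(J_l)$, $l\le N$, are conditionally independent given $\gamma_N$. They have conditional mean $\sqrt{|J_l|/2\pi}$ and second moment $|J_l|$, where the length $|J_l|$ is deterministic.

Hence $\int_0^3h^K\,dB$ has mean $(2\pi)^{-1/2}\sum_{k\le K}\sqrt{2^k\delta_k}$ and variance at most $1$. By \eqref{param}, it tends to $+\infty$ in probability as $K\to\infty$. This is impossible for a semimartingale.
\end{proof}

\section{Applications to Financial Mathematics}\label{s5}

\subsection{Information Drift}

Let $U$ be the continuous local martingale part of an asset price. An {\it information drift} is a $\gg$-predictable process $\lambda$ such that $U-\int\lambda\,d\br{U,U}$ is a $\gg$-local martingale (see \cite{ADI}). By the Kunita--Watanabe inequality, $d\br{U,\bar M}=\eta\,d\br{U,U}$ for some $\ff$-predictable $\eta$. Theorem \ref{thA} immediately gives the following.

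\begin{cor}
For every pseudo-honest time, the information drift exists and equals
\[
\lambda_v=\eta_v\Big(\frac{\I{v\le\tau}}{G_{v-}}-\frac{\I{v>\tau}}{F_{v-}}\Big).
\]
\end{cor}

\subsection{Basket Default Times}

Times of finite rank arise when only one default in a basket is observed. For other results on ordered default times, see Jeanblanc et al.\ \cite{JLS} and Song \cite{S2}.

\begin{cor}
Let $\tau_1,\dots,\tau_d$ be pseudo-honest times which are conditionally independent given $\F_\infty$, and let $\tau$ be the $k$th smallest of them. Then $\rho_T\le2^d-1$ for all $T$. Hence $(H')$ holds, and \eqref{sqrtn} is valid with $n=2^d-1$.
\end{cor}

\begin{proof}
Let $F^l$ be the conditional distribution of $\tau_l$. By inclusion--exclusion, $\I{\tau\le u}=\sum_Jc_J\prod_{l\in J}\I{\tau_l\le u}$ for some constants $c_J$, where $J$ runs over the non-empty subsets of $\{1,\dots,d\}$. Conditional independence and \eqref{HP} with $t=\infty$ give, for $u\le s\le t$,
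\[
F_{u,t}=\sum_Jc_J\Big(\prod_{l\in J}\frac{F^l_{u,s}}{F^l_s}\Big)\,\E\Big(\prod_{l\in J}F^l_{s,\infty}\,\Big|\,\F_t\Big).
\]
For fixed $s$, this is a sum of $2^d-1$ products of a function of $u$ and a function of $t$. Theorem \ref{thB} applies.
\end{proof}

\end{document}
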